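\documentclass[a4paper]{article}

\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage[pdfborder={0 0 0},linktoc=all]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ntn}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\pa}{\mathcal{P}}
\newcommand{\pp}{\mathcal{PP}}
\newcommand{\ux}{\underline{x}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dx}{\,\mathrm{d}}
\newcommand{\esp}[1]{\mathbb{E}\!\left[#1\right]}
\newcommand{\abs}[1]{\left\lvert #1\right\rvert}
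\newcommand{\Norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\prsc}[2]{\left\langle #1,#2\right\rangle}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Id}{Id}

\title{Zeros of smooth stationary Gaussian processes:\\
a short proof of the moments asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Consider a stationary centered Gaussian process on $\R$ with $\mathcal{C}^p$ paths and polynomially decaying correlations. Ancona and Letendre proved that the $p$-th central moments of the linear statistics of its zeros are asymptotically given by Wick's formula. We give a short and elementary proof of their theorem, with weaker hypotheses and a smaller error term. The argument uses the $k$-point function of the zeros only in its original Kac--Rice form. The variance matrix in this formula degenerates when points collide, but no faster than a fixed power of a Vandermonde product, and the same product bounds the $k$-point function. These two facts imply a clustering estimate which is uniform up to the diagonal, and the theorem follows by the method of cumulants.
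\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec intro}

The mean number of zeros of a smooth stationary Gaussian process in $[0,R]$ has been known since Kac~\cite{Kac1943} and Rice~\cite{Ric1944}. Higher moments are also given by explicit integrals, those of the $k$-point functions $\rho_k$ of the zero set. Their behavior as $R\to+\infty$ is much harder to extract, because $\rho_k$ is a quotient whose numerator and denominator both vanish when two of its arguments meet.

Ancona and Letendre~\cite{AL2021} found the asymptotics of all the central moments. To do so, they resolved the singularities of $\rho_k$ with divided differences, which gave them one expression of $\rho_k$ for each way of grouping $k$ points into clusters. In this paper we show that their theorem can be proved without resolving the singularities. Besides textbook facts, we only use the Kac--Rice formula.

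\subsection{Linear statistics of the zeros}

Let $f:\R\to\R$ be a stationary centered Gaussian process with $\mathcal{C}^1$ paths and correlation function $\kappa(t)=\esp{f(0)f(t)}$. It is called \emph{normalized} when $f(0)$ and $f'(0)$ have variance~$1$. We write $Z=f^{-1}(0)$ and, for $R>0$, we let $\nu_R$ be the counting measure of $\frac1R Z$. Its \emph{linear statistics} are the random variables
\begin{equation*}
\prsc{\nu_R}{\phi}=\sum_{z\in Z}\phi\left(\frac{z}{R}\right).
\end{equation*}
Taking for $\phi$ the indicator function of $[0,1]$ gives the number of zeros in $[0,R]$.

\subsection{Moments asymptotics}

We follow the notation of~\cite{AL2021}.

\begin{dfn}[Central moments]
Given functions $\phi_1,\dots,\phi_p$, we set
\begin{equation*}
m_p(\nu_R)(\phi_1,\dots,\phi_p)=\esp{\prod_{i=1}^p\bigl(\prsc{\nu_R}{\phi_i}-\esp{\prsc{\nu_R}{\phi_i}}\bigr)}.
\end{equation*}
\end{dfn}

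\begin{ntn}[Norms and partitions]
For $\eta\geq0$, let $\Norm{\kappa}_{k,\eta}$ be the supremum of $\abs{\kappa^{(l)}(t)}$ over $0\leq l\leq k$ and $\abs{t}\geq\eta$. We write $\abs{A}$ for the cardinality of a finite set $A$ and $\pa_A$ for the set of its partitions, with $\pa_\emptyset=\{\emptyset\}$. When $A=\{1,\dots,p\}$ we write $\pa_p$, and $\pp_p\subset\pa_p$ consists of the partitions into pairs. The number $\mu_p=\abs{\pp_p}$ is the $p$-th moment of a standard Gaussian variable.
\end{ntn}

\begin{thm}[Central moments asymptotics]
\label{thm moments}
Fix an integer $p\geq2$ and a normalized stationary centered Gaussian process $f$ with $\mathcal{C}^p$ paths. Suppose that, for some $\alpha>4(p-1)$,
\begin{equation}
\label{eq decay}
\Norm{\kappa}_{2,\eta}=O(\eta^{-\alpha})\qquad\text{as }\eta\to+\infty.
\end{equation}
If $\phi_1,\dots,\phi_p$ are integrable and essentially bounded, then the variables $\prsc{\nu_R}{\phi_i}$ have finite $p$-th moments and, as $R\to+\infty$,
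\begin{equation*}
m_p(\nu_R)(\phi_1,\dots,\phi_p)=\sum_{\I\in\pp_p}\ \prod_{\{i,j\}\in\I}m_2(\nu_R)(\phi_i,\phi_j)+O\!\left(R^{\lfloor\frac{p-1}{2}\rfloor}\right).
\end{equation*}
When all the $\phi_i$ are equal to $\phi$, the sum on the right-hand side is $\mu_p\Var\left(\prsc{\nu_R}{\phi}\right)^{\frac p2}$.
\end{thm}

\begin{rem}
This contains \cite[Theorem~1.6]{AL2021}. In that statement the hypothesis is $\Norm{\kappa}_{p,\eta}=o(\eta^{-4p})$, which implies~\eqref{eq decay} with $\alpha=4p$. The $\phi_i$ are moreover continuous almost everywhere, and the error term is $o(R^{\frac p2})$.
\end{rem}

\subsection{Clustering for the \texorpdfstring{$k$}{k}-point functions}

Let $\Delta_k\subset\R^k$ be the set of points having two equal coordinates. The $k$-point function $\rho_k$ of~$Z$ is a symmetric function on $\R^k\setminus\Delta_k$, see Definition~\ref{def rho}. We drop the index $k$ when the argument determines it, and we write $\ux_A=(x_i)_{i\in A}$. Proximity to $\Delta_k$ will be measured by a single quantity.

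\begin{ntn}[Truncated Vandermonde product]
Let $\omega(t)=\min(\abs{t},1)$. For $x\in\R^k$, we set
\begin{equation*}
V(x)=\prod_{1\leq i<j\leq k}\omega(x_i-x_j)\in[0,1].
\end{equation*}
\end{ntn}

\begin{thm}[Repulsion and clustering]
\label{thm clustering}
For $f$ as in Theorem~\ref{thm moments}, there is a constant $C$ such that the following holds for all $k\leq p$ and $x\in\R^k\setminus\Delta_k$. First,
\begin{equation}
\label{eq repulsion}
0\leq\rho(x)\leq CV(x).
\end{equation}
Second, suppose that $\{1,\dots,k\}=A\sqcup B$ with $A$ and $B$ non-empty, and that $\abs{x_i-x_j}\geq\eta$ for all $i\in A$ and $j\in B$. Then
\begin{equation}
\label{eq clustering}
\abs{\rho(x)-\rho(\ux_A)\rho(\ux_B)}\leq C\Norm{\kappa}_{2,\eta}^{1/4}.
\end{equation}
\end{thm}

\subsection{Sketch of proof}

The value $\rho(x)$ is a Gaussian integral that depends only on the variance matrix $\Sigma(x)$ of the vector $(f(x_i),f'(x_i))_{1\leq i\leq k}$. Erasing the covariances between the points indexed by $A$ and those indexed by $B$ turns it into $\rho(\ux_A)\rho(\ux_B)$. These covariances are at most $\epsilon=\Norm{\kappa}_{2,\eta}$. The difficulty is that $\Sigma(x)$ can be almost singular, so that $\epsilon$ need not be small relative to it.

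Let $W=V(\ux_A)V(\ux_B)$. A lower bound on Gram determinants shows that the relative size of the perturbation is $O(\epsilon W^{-4})$, with an exponent that does not depend on $k$. On the other hand, by~\eqref{eq repulsion}, the two quantities to be compared are both $O(W)$. Their difference is therefore at most a constant times
\begin{equation*}
W\min\left(1,\epsilon W^{-4}\right)\leq\epsilon^{1/4}.
\end{equation*}
In other words, the perturbation argument only fails at configurations where repulsion already makes both sides small.

By~\eqref{eq decay}, the error in~\eqref{eq clustering} is $O(\eta^{-\alpha/4})$, a rate which is integrable in dimension $p-1$. It follows that the cumulants of order at most $p$ of the linear statistics are $O(R)$, and this gives Theorem~\ref{thm moments}.

\subsection{Related works}

The proof in~\cite{AL2021} goes through a multiplicative clustering estimate for $\rho_k$. It relies on divided differences of $f$ and $\kappa$, on lower bounds for the desingularized numerators and denominators obtained by induction over partitions, and on a decomposition of $\R^p$ at a scale depending on~$R$. We need none of these steps. The bound~\eqref{eq repulsion}, which we reprove, is part of \cite[Theorem~1.14]{AL2021}. We do not recover the multiplicative estimate in that theorem, nor the exact vanishing order in \cite[Theorem~1.13]{AL2021}.

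Gass~\cite{Gas2023} simplified the combinatorics of~\cite{AL2021} by using cumulants, and weakened the decay hypothesis to a square-integrability condition. Ancona, Gass, Letendre and Stecconi~\cite{AGLS2025} extended his results to random fields. These works allow much slower decay than~\eqref{eq decay}. However, they require $\mathcal{C}^{2p-1}$ paths, so they do not contain \cite[Theorem~1.6]{AL2021}, and they still desingularize $\rho_k$ cluster by cluster.

Several of our ingredients are borrowed. The comparison of Kac--Rice integrals in Lemma~\ref{lem comparison} is the one used by Nazarov and Sodin~\cite{NS2012} for the complex zeros of Gaussian analytic functions. They obtain uniformity near the diagonal from contour integrals, and they point out that the earlier clustering estimate of Bleher, Shiffman and Zelditch~\cite{BSZ2000} lacks this uniformity. The passage from clustering to cumulants in Section~\ref{sec moments} is classical in statistical mechanics; see~\cite{NS2012,BYY2019} and the references therein. Bounding $\rho_k$ by conditional variances goes back to Belyaev~\cite{Bel1966} and Cuzick~\cite{Cuz1975}. Michelen and Sahasrabudhe~\cite{MS2020} bounded the Kac--Rice densities of trigonometric polynomials through Vandermonde-type estimates similar to Lemmas~\ref{lem determinant} and~\ref{lem numerator}. Finally, the proof of Lemma~\ref{lem determinant} removes frequencies one at a time, a device familiar from Tur\'an's lemma on exponential sums. That lemma was applied to variance matrices in~\cite{KK2016}.

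What appears to be new is the observation that repulsion compensates for the degeneracy of $\Sigma(x)$, at the cost of a power which is independent of $k$.

\subsection{Organization of the paper}

Section~\ref{sec framework} recalls the spectral representation and the Kac--Rice formula. Section~\ref{sec variance} contains the estimates on variance matrices. Theorem~\ref{thm clustering} is proved in Section~\ref{sec clustering} and Theorem~\ref{thm moments} in Section~\ref{sec moments}.

\section{Framework}
\label{sec framework}

This section collects the standard facts that we use. From now on $p$, $\alpha$ and $f$ are as in Theorem~\ref{thm moments}. The letters $c$ and $C$ stand for positive constants that depend only on these data and may change from line to line. Inequalities between symmetric matrices are meant in the sense of quadratic forms.

\subsection{Spectral density}

By~\eqref{eq decay}, $\kappa$ is integrable. Bochner's theorem and Fourier inversion then give a continuous probability density $g$ such that $\kappa(t)=\int_\R e^{\ii t\xi}g(\xi)\dx\xi$. We can thus fix $a\in\R$ and $\ell\in(0,1]$ such that
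\begin{equation}
\label{eq g positive}
g\geq c\quad\text{on }[a,a+\ell].
\end{equation}
Since $f$ is Gaussian, its pathwise derivatives up to order $p$ are also mean-square derivatives. Hence $\int_\R\xi^{2m}g(\xi)\dx\xi<+\infty$ for $0\leq m\leq p$. Moreover, let $L$ be a finite real linear combination of functionals of the form $u\mapsto u(t)$ or $u\mapsto u'(t)$. Writing $e_\xi(t)=e^{\ii t\xi}$, we have
\begin{equation}
\label{eq isometry}
\esp{L(f)^2}=\int_\R\abs{L(e_\xi)}^2g(\xi)\dx\xi.
\end{equation}

\subsection{Kac--Rice formula}

\begin{dfn}[$k$-point function]
\label{def rho}
For $x\in\R^k\setminus\Delta_k$, let $D(x)=\det\Var(f(x_1),\dots,f(x_k))$, which is positive by Lemma~\ref{lem determinant} below. We set
\begin{equation*}
N(x)=\esp{\prod_{i=1}^k\abs{f'(x_i)}\ \middle|\ f(x_1)=\dots=f(x_k)=0}
\qquad\text{and}\qquad
\rho_k(x)=\frac{N(x)}{(2\pi)^{\frac k2}D(x)^{\frac12}}.
\end{equation*}
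\end{dfn}

\begin{prop}[Kac--Rice formula]
\label{prop KR}
For every $k\geq1$ and every Borel function $\Phi:\R^k\to\R$ such that $\Phi\geq0$ or $\Phi\rho_k$ is integrable,
\begin{equation*}
\esp{\sum_{x\in Z^k\setminus\Delta_k}\Phi(x)}=\int_{\R^k}\Phi(x)\rho_k(x)\dx x.
\end{equation*}
\end{prop}

For indicator functions this is \cite[Theorem~6.2]{AW2009}, applied to the $\mathcal{C}^1$ Gaussian field $x\mapsto(f(x_i))_{1\leq i\leq k}$ on $\R^k\setminus\Delta_k$. That theorem requires each value of the field to be non-degenerate, which is the condition $D>0$. It also requires that almost surely no zero be critical, which holds because $f$ and $f'$ have no common zero by Bulinskaya's lemma \cite[Proposition~1.20]{AW2009}. The general case follows by linearity and monotone convergence. The formula is an identity in $[0,+\infty]$ when $\Phi\geq0$, and it provides no bound on $\rho_k$.

\section{Variance matrices and conditional variances}
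\label{sec variance}

In this section we compare the denominator and the numerator of $\rho$ with $V$.

\subsection{A lower bound on the denominator}

The next lemma does not use the smoothness of $f$. This is why we can apply it to $2p$ points although the paths are only $\mathcal{C}^p$.

\begin{lem}[Gram determinant]
\label{lem determinant}
For all $n\leq2p$ and $y\in\R^n\setminus\Delta_n$, we have $D(y)\geq cV(y)^2$.
\end{lem}

\begin{proof}
If $n=1$ then $D=V=1$. For $n\geq2$, the Gram determinant $D(y)$ equals $D(y_1,\dots,y_{n-1})$ times the squared $L^2$-distance from $f(y_n)$ to the span of $f(y_1),\dots,f(y_{n-1})$. By induction, \eqref{eq isometry} and~\eqref{eq g positive}, it suffices to show that every function of the form $P(\xi)=e^{\ii y_n\xi}-\sum_{j<n}b_je^{\ii y_j\xi}$ satisfies
\begin{equation}
\label{eq exponential sum}
\Norm{P}_{L^2[a,a+\ell]}\geq c\prod_{j<n}\omega(y_n-y_j).
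\end{equation}

Let $\theta=\ell/n$. For $j<n$, let $h_j=\theta/\max(\abs{y_n-y_j},1)$ and define an operator $T_j$ by
\begin{equation*}
T_jQ(\xi)=e^{-\ii h_jy_j}Q(\xi+h_j)-Q(\xi).
\end{equation*}
It multiplies $e^{\ii t\xi}$ by $e^{\ii h_j(t-y_j)}-1$. This factor is $0$ for $t=y_j$. For $t=y_n$ its modulus is at least $\frac\theta2\omega(y_n-y_j)$, because $h_j\abs{y_n-y_j}=\theta\omega(y_n-y_j)\leq1$. Therefore, for all $\xi\in\R$,
\begin{equation*}
\abs{T_1\cdots T_{n-1}P(\xi)}\geq\left(\frac\theta2\right)^{n-1}\prod_{j<n}\omega(y_n-y_j).
\end{equation*}
Since $0<h_j\leq\theta$, we also have $\Norm{T_jQ}_{L^2[a,b]}\leq2\Norm{Q}_{L^2[a,b+\theta]}$ for all $b>a$. Hence
\begin{equation*}
\Norm{T_1\cdots T_{n-1}P}_{L^2[a,a+\theta]}\leq2^{n-1}\Norm{P}_{L^2[a,a+\ell]}.
\end{equation*}
The last two displays give~\eqref{eq exponential sum}.
\end{proof}

For $x\in\R^k\setminus\Delta_k$, let $\Sigma(x)$ be the variance matrix of $(f(x_1),f'(x_1),\dots,f(x_k),f'(x_k))$.

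\begin{cor}[Smallest eigenvalue]
\label{cor eigenvalue}
For all $k\leq p$ and $x\in\R^k\setminus\Delta_k$, we have $\Sigma(x)\geq cV(x)^8\Id$.
\end{cor}

\begin{proof}
For small $t>0$, apply Lemma~\ref{lem determinant} to $y=(x_1,x_1+t,\dots,x_k,x_k+t)$. A triangular change of variables gives
\begin{equation*}
\det\Var\left(\left(f(x_i),\frac{f(x_i+t)-f(x_i)}{t}\right)_{1\leq i\leq k}\right)=t^{-2k}D(y)\geq c\left(t^{-k}V(y)\right)^2.
\end{equation*}
The product $V(y)$ consists of $k$ factors equal to $t$ and, for each $i<j$, of four factors that tend to $\omega(x_i-x_j)$ as $t\to0$. In the limit we get $\det\Sigma(x)\geq cV(x)^8$. The eigenvalues of $\Sigma(x)$ are non-negative with sum $2k$, so the smallest one is at least $(2k)^{1-2k}\det\Sigma(x)$.
\end{proof}

\subsection{An upper bound on the numerator}

The following lemma is the only step that needs $p$ derivatives of $f$.

\begin{lem}[Numerator]
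\label{lem numerator}
For all $k\leq p$ and $x\in\R^k\setminus\Delta_k$, we have $N(x)\leq CV(x)^2$.
\end{lem}

\begin{proof}
Given that $f(x_1)=\dots=f(x_k)=0$, the variable $f'(x_i)$ is a centered Gaussian. Its standard deviation $s_i$ is the $L^2$-distance from $f'(x_i)$ to the span of the $f(x_j)$. H\"older's inequality gives $N(x)\leq Cs_1\cdots s_k$, so it suffices to prove that $s_i\leq C\prod_{j\neq i}\omega(x_i-x_j)$.

Fix $i$, let $J=\{j\mid\abs{x_j-x_i}\leq1\}$ and let $m=\abs{J}\leq p$. For a function $u$, let $Q_u$ be the polynomial of degree less than $m$ that agrees with $u$ at the points $(x_j)_{j\in J}$. We set $L(u)=u'(x_i)-Q_u'(x_i)$. As $Q_u'(x_i)$ is a fixed real linear combination of the $u(x_j)$, we have $s_i^2\leq\esp{L(f)^2}$.

If $u$ is real-valued and smooth, the remainder formula for Lagrange interpolation gives $\abs{u(t)-Q_u(t)}\leq\Norm{u^{(m)}}_\infty\prod_{j\in J}\abs{t-x_j}$. Dividing by $\abs{t-x_i}$ and letting $t\to x_i$, we obtain
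\begin{equation*}
\abs{L(u)}\leq\Norm{u^{(m)}}_\infty\prod_{j\neq i}\omega(x_i-x_j),
\end{equation*}
since the factors with $j\notin J$ are equal to $1$. We apply this to the real and imaginary parts of $e_\xi$. By~\eqref{eq isometry},
\begin{equation*}
s_i^2\leq2\left(\int_\R\xi^{2m}g(\xi)\dx\xi\right)\prod_{j\neq i}\omega(x_i-x_j)^2.\qedhere
\end{equation*}
\end{proof}

\section{Proof of Theorem~\ref{thm clustering}: repulsion and clustering}
\label{sec clustering}

We first describe how the Kac--Rice integral varies with the variance matrix, and then combine this with Section~\ref{sec variance}.

For $w\in\R^k$, write $\tilde w=(0,w_1,\dots,0,w_k)\in\R^{2k}$. For a positive definite matrix $S$ of size $2k$, let
\begin{equation*}
G(S)=\frac{1}{(2\pi)^k(\det S)^{\frac12}}\int_{\R^k}\abs{w_1\cdots w_k}\exp\left(-\frac12\prsc{S^{-1}\tilde w}{\tilde w}\right)\dx w.
\end{equation*}
The matrix $\Sigma(x)$ is positive definite by Corollary~\ref{cor eigenvalue}. Expressing $N(x)$ with the conditional density shows that $\rho(x)=G(\Sigma(x))$.

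\begin{lem}[Comparison]
\label{lem comparison}
Let $k\leq p$ and $0\leq\delta\leq\frac12$. If $S_0$ is positive definite of size $2k$ and $(1-\delta)S_0\leq S\leq(1+\delta)S_0$, then $\abs{G(S)-G(S_0)}\leq C\delta\,G(S_0)$.
\end{lem}

\begin{proof}
Both $(\det S)^{\frac12}$ and the integral in the definition of $G(S)$ are non-decreasing in $S$. Both are multiplied by $t^k$ when $S$ is multiplied by $t>0$; for the integral, substitute $\sqrt t\,w$ for $w$. Hence
\begin{equation*}
\left(\frac{1-\delta}{1+\delta}\right)^k\leq\frac{G(S)}{G(S_0)}\leq\left(\frac{1+\delta}{1-\delta}\right)^k.\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm clustering}]
Lemmas~\ref{lem determinant} and~\ref{lem numerator} give $\rho(x)\leq CV(x)^2/V(x)$, which is~\eqref{eq repulsion}.

To prove~\eqref{eq clustering}, we may assume by symmetry that the indices in $A$ come first. Let $\epsilon=\Norm{\kappa}_{2,\eta}$ and $W=V(\ux_A)V(\ux_B)$, so that $0<V(x)\leq W$. By~\eqref{eq repulsion},
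\begin{equation}
\label{eq both small}
0\leq\rho(x)\leq CW\qquad\text{and}\qquad0\leq\rho(\ux_A)\rho(\ux_B)\leq CW.
\end{equation}

Let $S=\Sigma(x)$, and let $S_0$ be the block diagonal matrix with blocks $\Sigma(\ux_A)$ and $\Sigma(\ux_B)$. Then $G(S)=\rho(x)$ and $G(S_0)=\rho(\ux_A)\rho(\ux_B)$. The diagonal blocks of $S-S_0$ vanish. Its other entries are of the form $\pm\kappa^{(l)}(x_i-x_j)$ with $l\leq2$, $i\in A$ and $j\in B$, so they have modulus at most $\epsilon$. Thus, for $z=(u,v)\in\R^{2\abs{A}}\times\R^{2\abs{B}}$, in Euclidean norms,
\begin{equation*}
\abs{\prsc{(S-S_0)z}{z}}\leq2k\epsilon\Norm{u}\Norm{v}.
\end{equation*}
On the other hand, Corollary~\ref{cor eigenvalue} gives
\begin{equation*}
\prsc{S_0z}{z}\geq c\left(V(\ux_A)^8\Norm{u}^2+V(\ux_B)^8\Norm{v}^2\right)\geq2cW^4\Norm{u}\Norm{v}.
\end{equation*}
Hence $(1-\delta)S_0\leq S\leq(1+\delta)S_0$, where $\delta=k\epsilon/(cW^4)$.

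If $\delta\leq\frac12$, then $\abs{G(S)-G(S_0)}\leq CW\delta$ by Lemma~\ref{lem comparison} and~\eqref{eq both small}. If $\delta>\frac12$, then $\abs{G(S)-G(S_0)}\leq CW$ by~\eqref{eq both small} alone. In both cases,
\begin{equation*}
\abs{\rho(x)-\rho(\ux_A)\rho(\ux_B)}\leq CW\delta^{1/4}\leq C\epsilon^{1/4}.\qedhere
\end{equation*}
\end{proof}

\section{Proof of Theorem~\ref{thm moments}: central moments asymptotics}
\label{sec moments}

It remains to run the classical cumulant argument. We show that the truncated $k$-point functions are integrable in all their variables but one, and then expand the central moments in terms of these functions.

\subsection{Integrability of the truncated \texorpdfstring{$k$}{k}-point functions}

\begin{dfn}[Truncated $k$-point functions]
We define $\tau$ on $\R^k\setminus\Delta_k$, successively for $k=1,\dots,p$, by the relation
\begin{equation}
\label{eq def tau}
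\rho(x)=\sum_{\J\in\pa_k}\ \prod_{J\in\J}\tau(\ux_J).
\end{equation}
\end{dfn}

The partition with one block contributes $\tau(x)$, and the other terms only involve $\tau$ in fewer variables. So $\tau$ is well defined and symmetric. It is bounded, by~\eqref{eq repulsion} and induction.

\begin{lem}[Integrability]
\label{lem tau}
For $2\leq k\leq p$ and $x_1\in\R$, we have $\int_{\R^{k-1}}\abs{\tau(x)}\dx x_2\cdots\dx x_k\leq C$.
\end{lem}

\begin{proof}
We claim that $\abs{\tau(x)}\leq C\Norm{\kappa}_{2,\eta}^{1/4}$ whenever $x$, $A$, $B$ and $\eta$ are as in~\eqref{eq clustering}. Call a partition \emph{mixed} if one of its blocks meets both $A$ and $B$. In~\eqref{eq def tau}, the partitions that are not mixed add up to $\rho(\ux_A)\rho(\ux_B)$. Hence
\begin{equation*}
\tau(x)=\rho(x)-\rho(\ux_A)\rho(\ux_B)-\sum_{\substack{\J\text{ mixed}\\ \abs{\J}\geq2}}\ \prod_{J\in\J}\tau(\ux_J).
\end{equation*}
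The sum is empty if $k=2$. In general, each of its terms has a factor $\tau(\ux_J)$ such that $\abs{J}<k$ and $J$ meets both $A$ and $B$, and the other factors are bounded. The claim follows from~\eqref{eq clustering} by induction on $k$.

Now let $x\in\R^k\setminus\Delta_k$ and $r=\max_j\abs{x_j-x_1}$. Splitting the points $x_j$ at the largest gap between neighbors, we can apply the claim with $\eta=r/(k-1)$. By~\eqref{eq decay} and the boundedness of $\tau$, we get $\abs{\tau(x)}\leq C(1+r)^{-\alpha/4}$. This proves the lemma, since $\alpha/4>p-1\geq k-1$.
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm moments}]
By Proposition~\ref{prop KR} with $k=1$, a given Lebesgue-negligible set almost surely contains no zero of $f$. We may therefore assume that the $\phi_i$ are bounded and Borel. Let $X_i=\prsc{\nu_R}{\phi_i}$. For non-empty $I\subset\{1,\dots,p\}$, let $\psi_I(t)=\prod_{i\in I}\phi_i(t/R)$, so that $\Norm{\psi_I}_\infty=O(1)$ and $\Norm{\psi_I}_{L^1}=O(R)$.

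Let $A\subset\{1,\dots,p\}$ be non-empty. We expand $\prod_{i\in A}X_i$ as a sum over $Z^A$ and sort the terms according to which coordinates coincide. Proposition~\ref{prop KR} gives
\begin{equation}
\label{eq moments rho}
\esp{\prod_{i\in A}X_i}=\sum_{\I\in\pa_A}\int_{\R^\I}\rho(x)\prod_{I\in\I}\psi_I(x_I)\dx x,
\end{equation}
where $x=(x_I)_{I\in\I}$ has one real coordinate for each block. Since $\rho$ is bounded, the right-hand side stays finite when each $\phi_i$ is replaced by $\abs{\phi_i}$. This justifies the computation. Taking $p$ equal functions also shows that each $X_i$ has a finite $p$-th moment.

For non-empty $K\subset\{1,\dots,p\}$, define
\begin{equation*}
\gamma(K)=\sum_{\I\in\pa_K}\int_{\R^\I}\tau(x)\prod_{I\in\I}\psi_I(x_I)\dx x.
\end{equation*}
In each integral, bound all the $\psi_I$ but one by their sup-norms, and integrate out the corresponding variables with Lemma~\ref{lem tau}. What remains is the $L^1$-norm of the last $\psi_I$. Thus
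\begin{equation}
\label{eq cumulant bound}
\gamma(K)=O(R).
\end{equation}

Now substitute~\eqref{eq def tau} into~\eqref{eq moments rho}. The result is a sum over $\I\in\pa_A$ and $\J\in\pa_\I$. Choosing such a pair amounts to choosing a partition $\K\in\pa_A$, whose blocks are the sets $\bigcup_{I\in J}I$ for $J\in\J$, and then a partition of each block of $\K$. By Fubini's theorem,
\begin{equation*}
\esp{\prod_{i\in A}X_i}=\sum_{\K\in\pa_A}\ \prod_{K\in\K}\gamma(K),
\end{equation*}
and this also holds for $A=\emptyset$. In other words, the $\gamma(K)$ are the joint cumulants of the $X_i$. In particular, $\gamma(\{i\})=\esp{X_i}$ and $\gamma(\{i,j\})=m_2(\nu_R)(\phi_i,\phi_j)$ for $i\neq j$.

Let $B(\K)=\{i\mid\{i\}\in\K\}$. Expanding the product that defines $m_p$, we obtain
\begin{align*}
m_p(\nu_R)(\phi_1,\dots,\phi_p)&=\sum_{B\subset\{1,\dots,p\}}(-1)^{\abs{B}}\,\esp{\prod_{i\notin B}X_i}\prod_{i\in B}\gamma(\{i\})\\
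&=\sum_{\K\in\pa_p}\left(\sum_{B\subset B(\K)}(-1)^{\abs{B}}\right)\prod_{K\in\K}\gamma(K).
\end{align*}
The inner sum is $1$ if $\K$ has no singleton, and $0$ otherwise. The partitions into pairs give the main term in Theorem~\ref{thm moments}. Any other partition without singletons has a block of size at least~$3$, hence at most $\lfloor\frac{p-1}{2}\rfloor$ blocks. By~\eqref{eq cumulant bound}, it contributes $O\bigl(R^{\lfloor\frac{p-1}{2}\rfloor}\bigr)$. The last assertion of the theorem follows from $\abs{\pp_p}=\mu_p$.
\end{proof}

\end{document}
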